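\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{con}[thm]{Construction}
\newtheorem{exa}[thm]{Example}
\newtheorem{mainproof}[thm]{Proof of Theorem}
\numberwithin{equation}{thm}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\SD}{\mathfrak{S}}
\newcommand{\Rs}{R^{\sharp}}
\newcommand{\Cs}{C^{\sharp}}
\newcommand{\ltp}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lgt}{length}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\im}{im}

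\begin{document}

\title[Finitely many $(d-1)$-semidualizing complexes]
{A local ring of dimension $d\ge 2$ has only finitely many
$(d-1)$-semidualizing complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Semidualizing, $n$-semidualizing, rigid, self-orthogonal}
\subjclass[2020]{13D07, 13D09, 13C13}

\begin{abstract}
We establish this finiteness theorem and its counterpart in dimensions $0$
and $1$, and show that the required range of vanishing self-extensions is
optimal in every dimension.
\end{abstract}

\maketitle

Throughout, $(R,\m,k)$ denotes a commutative noetherian local ring of
dimension $d$. Complexes are graded homologically, and $\HH^j=\HH_{-j}$. For
an $R$-complex $C$ with finitely generated total homology, let $Z(C)$ be the
cone of the homothety morphism $R\to\RHom_R(C,C)$. Given $n\ge0$, we say that
$C$ is \emph{$n$-semidualizing} if $\HH^j(Z(C))=0$ for all $j\le n$. For a
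module this means that $R\cong\Hom_R(C,C)$ and $\Ext^j_R(C,C)=0$ for
$1\le j\le n$; compare \cite{Se,Tak}. The \emph{semidualizing} complexes
\cite{Chr} are those that are $n$-semidualizing for every $n$.

Write $\SD^n(R)$ for the set of $n$-semidualizing complexes, up to shift and
isomorphism in the derived category. Vasconcelos \cite[p.~97]{Vas} raised the
finiteness problem for semidualizing modules. Christensen and Sather-Wagstaff
\cite{CSW} solved it for equicharacteristic Cohen-Macaulay rings, and Nasseh
and Sather-Wagstaff \cite{NSW} solved it for all local rings, and for
complexes. Both proofs pass to a finite dimensional (DG) algebra, over which
modules without first self-extensions have open orbits. The passage kills at
least $d$ elements of $\m$, each at the cost of one vanishing Ext module, so it
calls for vanishing through degree $d+1$ or beyond. We determine how much
vanishing is really needed.

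\begin{thm}\label{main}
The set $\SD^n(R)$ is finite for every $n\ge\max\{1,d-1\}$.

This range is optimal: for every $d\ge 0$ and $0\le n<\max\{1,d-1\}$, some
Cohen-Macaulay local ring of dimension $d$ has infinitely many non-isomorphic
$n$-semidualizing modules.
\end{thm}

\begin{rmk}
The theorem contains the finiteness theorems of \cite{CSW,NSW} for local
rings, and its proof does not use them. It applies to strictly more modules,
already over Veronese rings; see Example~\ref{veronese}. It also shows that
the chain $\SD^1(R)\supseteq\SD^2(R)\supseteq\cdots$ stabilizes. Thus there is
an $n$, depending only on $R$, such that every $n$-semidualizing complex is
semidualizing.
\end{rmk}

We prove a little more. For a complex $X$, let $\inf X$ be the least $j$ with
$\HH_j(X)\ne0$, and let $\depth X$ be the least $j$ with $\Ext^j_R(k,X)\neq0$.
If $\HH^j(X)$ is the first non-zero cohomology module of $X$, then
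$\depth X_\p\ge j$ for every prime $\p$, with equality precisely when $\p$ is
associated to $\HH^j(X)$. Call $C$ \emph{admissible} if it is
$1$-semidualizing and $\depth Z(C)\ge d$. Every
$\max\{1,d-1\}$-semidualizing complex is admissible, so the first assertion of
Theorem~\ref{main} follows from the next result.

\begin{thm}\label{adm}
Up to shift and isomorphism, there are only finitely many admissible
$R$-complexes.
\end{thm}

The plan is to form a limit of a sequence of admissible complexes, to show
that the limit has no first self-extensions, and to deduce that the sequence
has a constant subsequence. We start by translating admissibility into a
property of a pairing. For background on depth and dualizing complexes, see
\cite{FI} and \cite[ch.~V]{Har}.

\begin{fact}\label{dual}
By a \emph{free complex} we mean a bounded below complex $F$ of free modules
of finite rank. We write $F_{\le s}$ for its subcomplex in degrees $\le s$, and
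$\tau_sF$ for its quotient $0\to F_s/\partial F_{s+1}\to F_{s-1}\to\cdots$.
Over a local ring, noetherian or not, a free complex is the direct sum of a
minimal one and a contractible one. For a morphism $\mu$ of minimal free
complexes, Nakayama's lemma gives
\begin{equation}\label{cone}
\inf\cone\mu>s\iff
\mu_j\text{ is bijective for $j<s$ and surjective for $j=s$.}
\end{equation}

Suppose $R$ has a dualizing complex $D$, normalized by $\RHom_R(k,D)\simeq k$,
and set $X^\dagger=\RHom_R(X,D)$. Then $\inf D=\depth R$ and $\HH_j(D)=0$ for
$j>d$. For a free complex $X$, adjunction gives $\depth X^\dagger=\inf X$.
Let $M(C)$ be the cone of the evaluation morphism $C\ltp_RC^\dagger\to D$. The
dual of this morphism is the homothety, so $Z(C)\simeq\Sigma M(C)^\dagger$. As
$\Sigma^{-\dim R/\p}D_\p$ is a normalized dualizing complex for $R_\p$, every
prime $\p$ satisfies
\begin{equation}\label{formula}
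\inf M(C)_\p=\depth Z(C)_\p+\dim R/\p+1 .
\end{equation}
Since $\inf M(C)_\p\ge\inf M(C)$, it follows that
\begin{equation}\label{localize}
\depth Z(C)_\p+\dim R/\p\ge\depth Z(C).
\end{equation}
In particular, localizations of admissible complexes are admissible.
\end{fact}

\begin{rmk}\label{mcm}
Let $R$ be Cohen-Macaulay with canonical module $\omega$, and let $C$ be a
maximal Cohen-Macaulay module. By \eqref{formula}, one has $\depth Z(C)\ge d$
exactly when $C\otimes_R\Hom_R(C,\omega)\to\omega$ is surjective. For such
modules, Theorem~\ref{adm} confirms a case of the conjecture of Dao and
Shipman \cite{DS} that there are only finitely many rigid maximal
Cohen-Macaulay modules of bounded multiplicity.
\end{rmk}

The next lemma extends the estimate for the number of generators in
\cite{CSW}. The pairing falls one degree short of bounding all of the Koszul
homology, and an Euler characteristic supplies the missing degree.

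\begin{lem}\label{bounded}
Assume that $R$ has a dualizing complex. There are integers $b_j$ with the
following property. If $C$ is admissible and $\inf C=0$, then $\HH_j(C)=0$ for
$j>d$, one has $\inf C^\dagger\ge0$, and the $j$th Betti numbers of $C$ and
$C^\dagger$ are at most $b_j$.
\end{lem}

\begin{proof}
Let $F$, $G$, $E$ be minimal free resolutions of $C$, $C^\dagger$, $D$, and
let $\mu\colon F\otimes G\to E$ represent evaluation. By \eqref{formula} and
\eqref{cone}, it is bijective in degrees $<d$ and surjective in degree $d$. The
complex $E$ starts in degree $g=\depth R\le d$, hence so does $F\otimes G$.
Therefore $\depth C=\inf C^\dagger=g$, and $\rank F_j\le\rank E_{j+g}$ for
$j<d-g$.

Let $K$ be the Koszul complex on a fixed system of parameters $\mathbf{x}$. The
homology of $K\otimes C$ lies in degrees $0,\dots,d-g$, and by Nakayama's lemma
so does that of $C$. We claim that the total length of $\HH(K\otimes C)$ is
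bounded independently of $C$.

If $d=0$, then $C$ is a module. The inequality $\depth Z(C)\ge2$ makes $\mu_0$
bijective, so $\rank F_0\le\rank E_0$, and the claim holds. In general one has
\[
\lgt\HH_j(K\otimes C)\le\lgt\HH(K)\cdot\sum_{l\le j}\rank F_l ,
\]
which is bounded for $j<d-g$. Moreover, Serre's formula and the associativity
formula for multiplicities give
\[
\sum_j(-1)^j\lgt\HH_j(K\otimes C)=
\sum_{\dim R/\p=d}e(\mathbf{x};R/\p)\sum_j(-1)^j\lgt_{R_\p}\HH_j(C_\p).
\]
The right side is bounded by the case of dimension zero. This bounds the
length of $\HH_{d-g}(K\otimes C)$ and proves the claim.

The homology of $K\otimes C^\dagger\simeq\Sigma^d(K\otimes C)^\dagger$ has the
same total length. For $X=C$ and $X=C^\dagger$, the complex $k\ltp X$ is a
direct summand of $k\ltp(K\otimes X)$. So the Betti numbers satisfy
$\beta_j(X)\le\lgt\HH(K\otimes X)\cdot\max_{l\le j}\beta_l(k)$.
\end{proof}

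Two approximation lemmas are needed. The first is a perturbation argument of a
familiar kind; compare \cite{Eis}.

\begin{lem}\label{rigid}
Let $\fa$ be a proper ideal in a complete noetherian local ring $\Lambda$. Let
$(F,\partial)$ be a free $\Lambda$-complex with $\HH_j(F)=0$ for $j>s$ and
$\Ext^1_\Lambda(F,F)=0$. There is an integer $N$ such that, for every
differential $\partial'$ on $F_{\le s+2}$ with $\partial'\equiv\partial$ modulo
$\fa^N$, there is an isomorphism
$(F_{\le s+1},\partial')\cong(F_{\le s+1},\partial)$.

If $\Lambda=\Lambda_0[[\mathbf{t}]]$ is a power series ring,
$\fa=(\mathbf{t})$, and $F$ is extended from $\Lambda_0$, then one can take
$N=1$.
\end{lem}

\begin{proof}
The part $W^0\to W^1\to W^2$ of $\Hom_\Lambda(F,\tau_sF)$ is exact, consists of
finitely generated modules, and involves only $F_{\le s+2}$. Write $\delta$
for its differential, and $\delta'$ for the one obtained by using $\partial'$
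in the first variable. By the Artin--Rees lemma there is a $c\ge0$ such that
each of the maps $\theta\colon P\to P'$ among $\delta^0$, $\delta^1$,
$\partial_{s+1}$ satisfies $\im\theta\cap\fa^{j+c}P'\subseteq\theta(\fa^jP)$
for all $j\ge0$. In the power series case $c=0$ works. Set $N=2c+1$.

Let $z\in\fa^jW^1$ with $j\ge N$ and $\delta'z=0$. Then
$\delta z\in\fa^{j+N}W^2$, so $\delta z=\delta z_1$ with
$z_1\in\fa^{j+N-c}W^1$. By exactness, $z-z_1=\delta h$ with
$h\in\fa^{j-c}W^0$. Now $z-\delta'h=z_1+(\delta-\delta')h$ is a $\delta'$-cycle
in $\fa^{j+1}W^1$. Iteration and completeness yield
$z\in\delta'(\fa^{j-c}W^0)$.

Apply this to $z=\delta'\pi\in\fa^NW^1$, where $\pi\colon F\to\tau_sF$ is the
canonical map. We get a $\delta'$-cycle congruent to $\pi$ modulo $\fa^{c+1}$.
Write it as $\pi u$, where $u$ is a graded automorphism of $F_{\le s}$ with
$u\equiv1$ modulo $\fa^{c+1}$. Then $u\partial'=\partial u$ on $F_{\le s}$, and
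the image of $u\partial'_{s+1}-\partial_{s+1}$ lies in
$\im\partial_{s+1}\cap\fa^{c+1}F_s$. Hence
$u\partial'_{s+1}=\partial_{s+1}u_{s+1}$ for some $u_{s+1}\equiv1$ modulo
$\fa$, which extends $u$ to the required isomorphism.
\end{proof}

The second is a version, without a base field, of the Kostant--Rosenlicht
theorem that unipotent groups act on affine varieties with closed orbits
\cite{Ros}.

\begin{lem}\label{orbit}
Let $(S,\p)$ be a noetherian local ring, and let $U\to V$ and $U\to\Lambda$ be
homomorphisms of flat $S$-algebras. Assume that $U/\p U\to V/\p V$ is injective
and that $\Lambda$ is noetherian and local with $\p\Lambda\ne\Lambda$. Let $A$
be a module-finite associative $S$-algebra, $I$ a two-sided ideal with a power
contained in $\p A$, and $\Omega$ an $A$-bimodule that is finite and central
over $S$. Let $w_0\in\Omega$ and $w\in\Omega\otimes_SU$. If the equation
\[
(1+x)w=w_0(1+x)
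\]
has a solution $x$ in $I\otimes_SV$, then it has one in $I\otimes_S\Lambda$.
\end{lem}

\begin{proof}
The equation reads $w-w_0=w_0x-xw$. By Krull's intersection theorem over
$\Lambda$, it suffices to solve it over $U$ modulo each power $\p^l$. So replace
$A$ and $\Omega$ by their reductions modulo $\p^l$, and $I$ by its image, which
is nilpotent. By flatness and induction on length, $L\otimes U\to L\otimes V$
is injective for every $S$-module $L$ of finite length.

Set $\Omega_j=\sum_{a+b=j}I^a\Omega I^b$, and suppose that
$w-w_0\in\Omega_j\otimes U$, as is the case for $j=0$. The solution over $V$
gives $w-w_0\equiv w_0x-xw_0$ modulo $\Omega_{j+1}\otimes V$. Thus $w-w_0$
vanishes in $L\otimes V$, and hence in $L\otimes U$, where
\[
L=\Omega\big/\bigl(\Omega_{j+1}+\{w_0y-yw_0\mid y\in I\}\bigr).
\]
So there is a $y\in I\otimes U$ with $w-w_0\equiv w_0y-yw_0\equiv w_0y-yw$
modulo $\Omega_{j+1}\otimes U$. The element $(1+y)w(1+y)^{-1}$ is congruent to
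$w_0$ modulo $\Omega_{j+1}\otimes U$, and it is still conjugate to $w_0$ under
the group $1+I\otimes V$. Since $\Omega_j=0$ for $j\gg0$, finitely many such
steps give the desired solution.
\end{proof}

\begin{con}\label{limit}
Let $R$ be complete with $k$ algebraically closed, and let $C_1,C_2,\dots$ be
admissible complexes with $\inf C_i=0$. Fix a non-principal ultrafilter on the
indices; ``almost all'' refers to it. The ultrapower $T$ of $R$ is a local ring
with maximal ideal $\m T$. For a finitely generated $R$-module $L$, the module
$L\otimes_RT$ is the ultrapower of $L$, so $T$ is flat over $R$. For a prime
$\p$ of $R$, the ideal $\p T$ is prime and $T_{\p T}$ is the ultrapower of
$R_\p$.

The ring $\Rs=\varprojlim T/\m^jT$ is the catapower of $R$; see \cite{Sch}. It
is a complete noetherian local ring with $\Rs/\m^j\Rs=T/\m^jT$ for all $j$. By
the local criterion it is flat over $R$. Its maximal ideal is $\m\Rs$, so it has
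dimension $d$ and normalized dualizing complex $D\otimes_R\Rs$.

Let $F^i$, $G^i$, $E$ be minimal free resolutions of $C_i$, $C_i^\dagger$, $D$,
and let $\mu^i\colon F^i\otimes G^i\to E$ represent evaluation. By
Lemma~\ref{bounded}, degreewise ultraproducts give free $T$-complexes $F$ and
$G$ and a morphism $\mu\colon F\otimes_TG\to E\otimes_RT$. By \eqref{formula},
one has $\inf\cone\mu>\max\{d,2\}$. Set
\[
\Cs=F\otimes_T\Rs .
\]

If an $R$-complex $Y$ has homology of finite length, then
$Y\otimes T\to Y\otimes\Rs$ is a quasi-isomorphism, and it remains one after
applying $F\otimes_T-$, $G\otimes_T-$, or $\Hom_T(F,-)$. Let $K$ be the Koszul
complex on a system of parameters of $R$. Taking $Y=K$ shows that
$\HH_j(K\otimes\Cs)$ is the ultraproduct of the modules $\HH_j(K\otimes C_i)$.
These vanish for $j>d$ by the proof of Lemma~\ref{bounded}, so $\HH_j(\Cs)=0$
for $j>d$. Taking also $Y=K\otimes\tau_dE$ shows that the map
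\[
G\otimes_T\Rs\longrightarrow\Hom_{\Rs}(\Cs,\tau_dE\otimes_R\Rs)
\]
adjoint to $\mu$ becomes a quasi-isomorphism upon tensoring with $K$. By
Nakayama's lemma it is itself a quasi-isomorphism. Thus $\mu\otimes_T\Rs$
represents the evaluation morphism of $\Cs$, and \eqref{formula} gives
\begin{equation}\label{limitdepth}
\depth Z(\Cs)\ge\max\{d,2\}.
\end{equation}
\end{con}

The following lemma is the heart of the proof. It says that the pairing
prevents the sequence from degenerating in codimension at most one.

\begin{lem}\label{closed}
In Construction~\ref{limit}, let $\q$ be a prime of $\Rs$ such that
$\p=\q\cap R$ has $\dim R/\p\ge d-1$. If $C_0$ is an $R_\p$-complex with
$(C_i)_\p\simeq C_0$ for almost all $i$, then
$\Cs_\q\simeq C_0\otimes_{R_\p}\Rs_\q$.
\end{lem}

\begin{proof}
The rings $S=R_\p$, $U=T_{\q\cap T}$, $V=T_{\p T}$, and $\Lambda=\Rs_\q$ satisfy
the hypotheses of Lemma~\ref{orbit}. Indeed, with bars denoting reduction
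modulo $\p$, the ring $\bar U$ is a local domain with field of fractions
$\bar V$.

Let $F^0$, $G^0$, $E^0$ be minimal $S$-free resolutions of $C_0$,
$\RHom_S(C_0,D_\p)$, $D_\p$, and let $\mu^0\colon F^0\otimes G^0\to E^0$
represent evaluation. Localize $F$ and $G$ to $U$ and discard contractible
summands. Keeping the notation, we have minimal free $U$-complexes $F$, $G$ and
a morphism $\mu\colon F\otimes G\to E^0\otimes U$ with $\inf\cone\mu>d$. Since
$\depth Z(C_0)\ge2$, formula \eqref{formula} gives $\inf\cone\mu^0>d+1$.

As $E^0$ starts in a degree $\le d$, the initial degrees of $F^0$ and $G^0$ add
up to that of $E^0$. Shift these three complexes so that they start in degree
$0$, and shift $F$ and $G$ along with $F^0$ and $G^0$. The degree $d$ of $E^0$
becomes a degree $m\ge0$. By \eqref{cone}, the situation is as follows:
\begin{itemize}
\item $\mu^0$ is bijective in degrees $\le m$;
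\item $\mu$ is bijective in degrees $<m$ and surjective in degree $m$;
\item the map $E^0\to D':=\tau_mE^0$ is a quasi-isomorphism.
\end{itemize}
Choose isomorphisms $(C_i)_\p\simeq C_0$, lift them and the inverses of their
duals to resolutions, and take ultraproducts. This gives homotopy equivalences
\[
\alpha\colon F\otimes V\to F^0\otimes V,\qquad
\beta\colon G\otimes V\to G^0\otimes V
\]
such that $\mu$ is homotopic to $\mu^0(\alpha\otimes\beta)$ over $V$.

\emph{Step 1: after rescaling, $\bar\alpha_0,\dots,\bar\alpha_m$ and
$\bar\beta_0$ are defined and surjective over $\bar U$.}
The maps $\alpha$ and $\beta$ are degreewise surjective, because their targets
are minimal. The complexes $F\otimes G$ and $F^0\otimes G^0$ have equal ranks
in degrees $<m$, and $F^0_0\neq0\ne G^0_0$. It follows that $\alpha$ and
$\beta$ are bijective in all degrees $<m$. In particular, $F$ and $G$ vanish in
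negative degrees, and the differentials of $F_{\le m}$ and $G_{\le m}$ vanish
modulo $\p$. The homotopy therefore contributes nothing modulo $\p$ in degrees
$\le m$, and in these degrees
\[
\bar\alpha\otimes\bar\beta=(\bar\mu^0)^{-1}\bar\mu .
\]
The right side is defined and surjective over $\bar U$, and the left side is
block diagonal. So each block $\bar\alpha_j\otimes\bar\beta_0$ with $j\le m$ is
defined and surjective over $\bar U$. In particular, some entry of
$\bar\alpha_0$ times some entry of $\bar\beta_0$ is a unit of $\bar U$. Multiply
$\alpha$ and $\beta$ by mutually inverse units of $V$ to make the second of
these entries equal to $1$. Then every $\bar\alpha_j$ with $j\le m$ has entries
in $\bar U$. As $\bar\alpha_0$ now has a unit entry, so does $\bar\beta_0$ have
entries in $\bar U$. These maps are surjective over the local ring $\bar U$,
since their tensor products are.

\emph{Step 2: comparison over $\Lambda$.}
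The pairings induce morphisms of complexes
\[
\varphi\colon F_{\le m}\to\Hom_U(G_0,D'\otimes U),\qquad
\varphi^0\colon F^0_{\le m}\to\Hom_S(G^0_0,D'),
\]
and $\varphi$ is homotopic to $\beta_0^*\varphi^0\alpha$ over $V$. Put
\[
X=F^0_{\le m}\oplus\Sigma^mS^{e},\qquad P=G^0_0\oplus S^{e'},\qquad
Y=\Hom_S(P,D'),
\]
where $e$ and $e'$ are chosen so that $X$ and $P$ have the same ranks as
$F_{\le m}$ and $G_0$. Extend $\varphi^0$ by zero to a morphism
$\psi\colon X\to Y$. By Step~1, we can add components $F_m\to U^e$ and
$G_0\to U^{e'}$ to $\alpha$ and $\beta_0$ so as to obtain isomorphisms
\[
\tilde\alpha\colon F_{\le m}\otimes V\to X\otimes V,\qquad
\tilde\beta\colon G_0\otimes V\to P\otimes V
\]
whose reductions are isomorphisms over $\bar U$. Here $\tilde\alpha$ is a
morphism of complexes, as $m$ is the top degree. Lift the reductions to $U$, and
use the lifts to identify the graded modules $F_{\le m}=X\otimes U$ and
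$G_0=P\otimes U$. Then $\tilde\alpha\equiv1$ and $\tilde\beta\equiv1$ modulo
$\p$, and $(\tilde\beta^*)^{-1}\varphi$ is homotopic to $\psi\tilde\alpha$.

Let $\Omega=\End_S(Y\oplus\Sigma X)$ be the endomorphism ring of the underlying
module. Consider the matrices
\[
w=\begin{pmatrix}\partial^Y&\varphi\\0&-\partial^F\end{pmatrix},\qquad
w_0=\begin{pmatrix}\partial^Y&\psi\\0&-\partial^X\end{pmatrix},\qquad
u=\begin{pmatrix}b&\sigma\\0&a\end{pmatrix}.
\]
Let $A$ be the algebra of all $u$ in which $a$ is a graded module endomorphism
of $X$, the map $\sigma\colon\Sigma X\to Y$ is linear of degree zero, and
$b\in\End_S(P^*)$ acts on $Y=P^*\otimes D'$. Let $I$ be the ideal defined by
$a\equiv0$ and $b\equiv0$ modulo $\p$; it satisfies $I^2\subseteq\p A$. The
equation $uw=w_0u$ says exactly that $a\colon F_{\le m}\to X$ is a morphism of
complexes and that $\sigma$ is a homotopy between $b\varphi$ and $\psi a$. We
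have just found a solution in $1+I\otimes V$, so Lemma~\ref{orbit} provides one
in $1+I\otimes\Lambda$. Its entries $a$ and $b$ are invertible. Hence, after
extending scalars to $\Lambda$, the map $a$ induces an isomorphism of complexes
\begin{equation}\label{recover}
F_{\le m}/\Sigma^m\ker\HH_m(\varphi)\;\cong\;X/\Sigma^m\ker\HH_m(\psi).
\end{equation}

\emph{Step 3: identification of the two sides.}
We continue to work over $\Lambda$. By Construction~\ref{limit} and biduality,
$F\to\Hom(G,D')$ is a quasi-isomorphism. Both complexes in the restriction map
$\Hom(G,D')\to\Hom(G_0,D')$ vanish above degree $m$, and the map is bijective in
degree $m$. So $\HH_j(F)=0$ for $j>m$, and $\HH_m(F)$ embeds in
$\HH_m(\Hom(G_0,D'))$. This means that $\ker\HH_m(\varphi)=\partial F_{m+1}$,
and the left side of \eqref{recover} is $\tau_mF\simeq F$. The same argument
applies to $\varphi^0$, and $\psi$ kills $\Sigma^mS^e$. So the right side is
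$\tau_mF^0\simeq F^0$. Undoing the shift finishes the proof.
\end{proof}

\begin{lem}\label{constant}
In Construction~\ref{limit}, if $\Ext^1_{\Rs}(\Cs,\Cs)=0$, then there is an
$R$-complex $C$ with $C_i\simeq C$ for almost all $i$.
\end{lem}

\begin{proof}
The map $R\to\Rs$ is flat, and its closed fiber is a separable field extension
of $k$. It is therefore formally smooth, and so regular by \cite{And}. By
Popescu's theorem \cite{Pop}, the ring $\Rs$ is a filtered colimit of smooth
$R$-algebras. Thus there are a smooth $R$-algebra $B$, an $R$-algebra map
$B\to\Rs$, and a free $B$-complex $L$ with $L\otimes_B\Rs=\Cs_{\le d+3}$.

Set $B'=B\otimes_R\Rs$, and let $\mathfrak{n}$ be the preimage of $\m\Rs$ under
the induced retraction $B'\to\Rs$. By smoothness, the completion of
$B'_{\mathfrak{n}}$ is a power series ring $\Rs[[\mathbf{t}]]$, in which
$\mathbf{t}$ generates the kernel of the retraction. Lemma~\ref{rigid}, with
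$s=d+1$, shows that the complexes
\[
L_{\le d+2}\otimes_BB'\quad\text{and}\quad\Cs_{\le d+2}\otimes_{\Rs}B'
\]
become isomorphic over this completion. The module of morphisms between them
commutes with flat base change, and invertibility is detected modulo
$\mathfrak{n}$. So they are isomorphic over $B'_{\mathfrak{n}}$, and hence on an
open neighborhood $O$ of $\mathfrak{n}$.

Since $k$ is algebraically closed, the $k$-points of $B/\m B$ are dense in its
spectrum, and they remain so after extension to the residue field of $\Rs$. One
of them therefore gives a point of $O$. As $B$ is smooth and $R$ is complete,
this $k$-point lifts to an $R$-algebra map $B\to R$. The induced section
$\operatorname{Spec}\Rs\to\operatorname{Spec}B'$ sends the closed point into
$O$, so it factors through $O$. The $R$-complex $Q=L_{\le d+2}\otimes_BR$ thus
satisfies
\begin{equation}\label{descent}
Q\otimes_R\Rs\cong\Cs_{\le d+2}.
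\end{equation}
By faithful flatness, $Q$ is the beginning of a free resolution of
$C=\tau_dQ$, and $\Ext^1_R(C,C)=0$.

Take $N$ from Lemma~\ref{rigid} for this resolution, with $\fa=\m$ and $s=d$.
The ring $\Rs/\m^N\Rs$ is the ultrapower of $R/\m^N$. So \eqref{descent} implies
that $Q$ and $F^i_{\le d+2}$ are isomorphic modulo $\m^N$ for almost all $i$.
For these $i$, the lemma gives $C_i\simeq\tau_dF^i\cong C$.
\end{proof}

\begin{mainproof}[\ref{adm}]
We induct on $d$. By \cite[0.(10.3.1)]{EGA} there is a flat local homomorphism
$R\to R'$, where $R'$ is complete with maximal ideal $\m R'$ and algebraically
closed residue field. Extension of scalars preserves admissibility. It also
keeps admissible complexes distinct: if $C\otimes R'\simeq C'\otimes R'$, then
$\Ext^0_R(C,C')\otimes R'\cong R'$, so $\Ext^0_R(C,C')$ is cyclic, and a
generator is an isomorphism because it becomes one over $R'$. We may therefore
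assume that $R=R'$.

Suppose that $C_1,C_2,\dots$ are pairwise non-isomorphic admissible complexes
with $\inf C_i=0$, and form $\Cs$ as in Construction~\ref{limit}. By
Lemma~\ref{constant}, it is not $1$-semidualizing. So the first non-zero
cohomology module $\HH^j(Z(\Cs))$ has $j\le1$. Let $\q$ be an associated prime
of this module; then $\depth Z(\Cs)_\q=j$. By \eqref{limitdepth} and
\eqref{localize}, the prime $\q$ is not maximal, and $\dim\Rs/\q\ge d-1$. For
$d=0$ this is already absurd.

In general, $\p=\q\cap R$ is not maximal, and
$\dim R/\p=\dim\Rs/\p\Rs\ge d-1$. The $R_\p$-complexes $(C_i)_\p$ are
admissible, with homology in degrees $0,\dots,d$. By induction they fall into
finitely many isomorphism classes, so almost all of them are isomorphic to a
single complex $C_0$. Lemma~\ref{closed} gives $\Cs_\q\simeq C_0\otimes\Rs_\q$.
This complex is $1$-semidualizing, contrary to the choice of $\q$. \qed
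\end{mainproof}

The next two examples prove the optimality assertion in Theorem~\ref{main},
for $d\le2$ and $d\ge3$, respectively. The last one separates
$(d-1)$-semidualizing modules from semidualizing ones.

\begin{exa}
Let $k$ be an infinite field, $W$ a $4$-dimensional $k$-vector space, and
$R=k\ltimes W$. For an isomorphism $\theta\colon W\to\End_k(k^2)$, let
$C_\theta=k^2\oplus k^2$, where $v\in W$ acts by $(x,y)\mapsto(0,\theta(v)x)$.
An $R$-endomorphism of $C_\theta$ has the form $(x,y)\mapsto(ax,cx+by)$, with
$b\theta(v)=\theta(v)a$ for all $v$. So $a=b$ is a scalar, while $c=\theta(v)$
for a unique $v$. Thus $C_\theta$ is $0$-semidualizing. The quadric
$\det\theta(v)=0$ in $W$ is an isomorphism invariant of $C_\theta$, and
infinitely many quadrics occur. Extension of scalars to $R[[x_1,\dots,x_d]]$
gives infinitely many $0$-semidualizing modules in any dimension $d$.
\end{exa}

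\begin{exa}
Determinantal rings are a known source of $1$-semidualizing modules \cite{Se}.
Let $d\ge3$, and let $R$ be the local ring at the vertex of the cone over the
Segre embedding of $\mathbb{P}^1\times\mathbb{P}^{d-2}$. It is Cohen-Macaulay of
dimension $d$. For $l\ge0$, let $C_l$ be the localization of
$\bigoplus_{j}\HH^0(\mathcal{O}(j+l,j))$. It is minimally generated by $l+1$
elements, so these modules are pairwise non-isomorphic. The K\"unneth formula
gives $\HH^i(\mathcal{O}(j+l,j))=0$ for $0<i<d-2$ and all $j$, whence
$\depth\RHom_R(C_l,C_l)=\depth C_l\ge d-1$. It follows that
$\depth Z(C_l)\ge d-1$. The cohomology modules of $Z(C_l)$ have finite length,
as $C_l$ is invertible on the punctured spectrum. So every $C_l$ is
$(d-2)$-semidualizing.
\end{exa}

\begin{exa}\label{veronese}
Let $P=k[x_1,\dots,x_d]$ with $d\ge2$, let $r\ge d+2$, and let $R$ be the $r$th
Veronese subring of $P$, localized at its irrelevant ideal. For $0\le j\le r-d$,
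let $C_j$ be the localization of $\bigoplus_iP_{ri+j}$. It is maximal
Cohen-Macaulay, invertible on the punctured spectrum, and minimally generated by
a basis of $P_j$. The canonical module is $C_{r-d}$, and
$\Hom_R(C_j,C_{r-d})=C_{r-d-j}$. On generators, evaluation is the multiplication
map $P_j\otimes_kP_{r-d-j}\to P_{r-d}$. This map is surjective, so
$\depth Z(C_j)\ge d$ by Remark~\ref{mcm}, and $C_j$ is $(d-1)$-semidualizing.
For $0<j<r-d$ it is not injective, so $M(C_j)\not\simeq0$ and $C_j$ is not
semidualizing.
\end{exa}

\end{document}
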